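\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Periodic Cubic Schr\"odinger Decay]{Failure of uniform decay for the Schr\"odinger equation with a periodic coefficient cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear Schr\"odinger equation, long-range scattering, Bragg resonance}

\begin{abstract}
We consider the 1D cubic Schr\"odinger equation with a smooth, real, periodic coefficient in front of the nonlinearity. For a constant coefficient, localized data of size $\epsilon$ give solutions bounded by $C\epsilon t^{-1/2}$. We show that this estimate is false, even for Schwartz data, if the coefficient is not a trigonometric polynomial, or if it is nonzero and has mean zero. For data measured in $L^1$ it is false for every nonconstant coefficient. The cause is a resonance between the spatial frequencies of the coefficient and the temporal oscillations of the solution. We prove that up to times $\exp(T/\epsilon^2)$, for every $T$, this resonance is governed by a nonlinear Volterra system with a proportional delay, and that this system amplifies its data by arbitrarily large factors.
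\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the decay of small waves in a one dimensional medium whose nonlinear response varies periodically in space. Such media are called nonlinear lattices. They arise in optics, when the Kerr coefficient is modulated, and in Bose--Einstein condensates, when the scattering length is modulated \cite{KMT}. The standard model is
\begin{equation}\label{nls}
 i\partial_tu+\tfrac12\partial_x^2u=b(x)|u|^2u,\qquad u(0,x)=u_0(x).
\end{equation}

Free waves on the line decay like $t^{-1/2}$. The cubic term therefore acts as a potential of size $t^{-1}$, and its effect accumulates over time. When $b$ is constant, the leading effect is only a logarithmic correction of the phase. Ozawa \cite{O} constructed solutions with this behavior. Hayashi and Naumkin \cite{HN} proved that all data of small size $\epsilon$ in a weighted Sobolev space give such solutions, and that
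\begin{equation}\label{HN}
 \|u(t)\|_{L^\infty}\le C\epsilon\,t^{-1/2},\qquad t\ge1.
\end{equation}
See also \cite{KP,IT}. This estimate has proved to be robust. It survives the addition of a generic localized potential \cite{GPR}, a localized perturbation of $b$ \cite{CM,X}, and a modulation of the dispersion which is periodic in time \cite{MZ}.

Much less is known when the variation of $b$ is not localized. The homogenization theorems of Ntekoume \cite{N}, in the plane, and of Harrop-Griffiths and Ntekoume \cite{HGN}, for random coefficients on the line, replace a rapidly oscillating coefficient by its mean. They do not give pointwise decay for \eqref{nls}. On the circle, Gr\'ebert and Villegas-Blas \cite{GV} showed that $b=\pm2\cos2x$ produces a periodic exchange of energy between the modes $e^{\pm ix}$. To our knowledge, \eqref{HN} has been neither proved nor disproved for any nonconstant periodic $b$. Slower decay is known in other settings. Examples are the logarithmic losses caused by quadratic resonances \cite{BG,LLS} and the polynomial losses for certain cubic systems \cite{KMSU}.

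Throughout, $b$ is smooth, real and periodic. After scaling we may take the period to be $\pi$, so that
\[
 b(x)=\sum_{k\in\Z}b_ke^{2ikx},\qquad b_{-k}=\overline{b_k}.
\]
Mass is conserved, and solutions with Schwartz data are global. We prove the following.

\begin{thm}\label{main}
Suppose that $b$ is not a trigonometric polynomial, or that $b\not\equiv0$ and $b_0=0$. Then there is $\phi\in\mathcal S(\R)$ such that the solutions $u_\epsilon$ of \eqref{nls} with $u_0=\epsilon\phi$ satisfy
\begin{equation}\label{fail}
 \lim_{\epsilon\to0}\ \epsilon^{-1}\sup_{t\ge1}t^{1/2}\|u_\epsilon(t)\|_{L^\infty}=\infty.
\end{equation}
If $b$ is not a trigonometric polynomial, then \eqref{fail} holds for all $\phi$ in a dense $G_\delta$ subset of $\mathcal S(\R)$.
\end{thm}

Thus no weighted Sobolev norm of the data is strong enough to give \eqref{HN}. The theorem applies to $b=\cos2x$. It also applies to $b=e^{\mu\cos2x}$ for every real $\mu\neq0$, for which the equation is defocusing and as close as we please to the integrable one.

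With one less order of localization we can treat every nonconstant coefficient. Let
\[
 \|g\|_{(m)}=\sum_{j\le m}\big(\|\partial_x^jg\|_{L^1}+\|\langle x\rangle\partial_x^jg\|_{L^\infty}\big).
\]

\begin{thm}\label{main2}
Suppose that $b$ is not constant. For all $m$ and $K$ there are nonzero data $u_0\in C_0^\infty(\R)$, with $\|u_0\|_{(m)}$ arbitrarily small, such that
\[
 \sup_{t\ge1}t^{1/2}\|u(t)\|_{L^\infty}\ge K\|u_0\|_{(m)}.
\]
\end{thm}

\begin{rem}
Both theorems disprove an estimate with a uniform constant. We do not claim that the supremum in \eqref{fail} is infinite for a fixed $\epsilon$. We also leave open whether Theorem \ref{main} holds for nonconstant trigonometric polynomials with nonzero mean. For $b=1+2\mu\cos2x$, the proof does show that any constant in \eqref{HN} is at least $c\mu^{-1/25}$ as $\mu\to0^+$.
\end{rem}

\subsection{A heuristic description of the resonance}
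Along the ray $x=\xi t$, a free wave has spatial frequency $\xi$ and temporal frequency $\xi^2/2$. The term $b_ke^{2ikx}|u|^2u$ has the same temporal frequency, but its spatial frequency is $\xi+2k$. For $k\ne0$ it is resonant exactly when $\xi=-k$, which is the Bragg condition. So the ray $x=-kt$ acts as a source of strength $\epsilon^3/t$, and it emits waves of velocity $k$.

A wave emitted at time $s$ trails the ray $x=kt$ by the distance $2|k|s$. It reaches that ray only when the dispersive length $t^{1/2}$ is comparable to this distance, that is, when $t\sim s^2$. In the meantime the nonlinearity reflects part of it back to velocity $-k$. The natural slow time is
\[
 \tau=\delta\log t,\qquad \delta=\epsilon^2/2\pi,
\]
and squaring $t$ doubles $\tau$. We should therefore expect a feedback between the frequencies $k$ and $-k$ with a delay proportional to $\tau$.

Resonances between the spatial frequencies of a cubic coefficient and the temporal oscillations of the solution were studied by Lindblad and Soffer \cite{LS}, for the Klein--Gordon equation with a localized coefficient. We use their technique of absorbing the resonant terms into an explicit approximate Duhamel integral. Here that integral contributes to the leading order, and it has to be determined self-consistently.

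\subsection{The resonant system}
We write $\widehat g(\xi)=\int e^{-ix\xi}g\,dx$ and
\[
 B(f,g)(\tau)=\int_0^{\tau/2}f(r)\,g(\tau-r)\,dr.
\]
The feedback is described by the following system, in which $k\neq0$ and only the indices $k$ and $-k$ are coupled:
\begin{equation}\label{sys}
 C_k=a_k-2ib_k\,B\big(|C_{-k}|^2E_{-k},\,C_{-k}\big),\qquad
 E_k(\tau)=\exp\Big(-2ib_0\int_0^\tau|C_k|^2\,dr\Big).
\end{equation}
For given $C^1$ functions $a_{\pm k}(\tau)$ it has a unique global solution, see Lemma \ref{global}.

To describe our data, fix $0\le\chi\in C_0^\infty((1,2))$ with $\int\chi=1$, and put $\chi_R(x)=|R|^{-1}\chi(x/R)$. For $k\in\Z\setminus\{0\}$ and $\sigma\in\R\setminus\{0\}$ define
\begin{equation}\label{packet}
 g_{k,\sigma}(x)=e^{ikx}\chi_R(x),\qquad R=\sgn(\sigma)\,e^{|\sigma|/\delta}.
\end{equation}
Let $\phi\in\mathcal S(\R)$. Let $a_k$, $k\ne0$, be functions with $a_k(0)=\widehat\phi(k)$ and $a_k'\in C_0^\infty((0,\infty))$, all but finitely many of them constant. We consider
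\begin{equation}\label{data}
 u_0=\epsilon\Big(\phi+\sum_{k\neq0}\int_0^\infty a_k'(\sigma)\,g_{k,\sigma}\,d\sigma\Big).
\end{equation}
The data $u_0=\epsilon\phi$ correspond to the constants $a_k=\widehat\phi(k)$.

\begin{thm}\label{approx}
Let $u$ solve \eqref{nls} with the data \eqref{data}. For every $T>0$ there are $K_T$ and $\epsilon_T>0$, depending also on $b$, $\phi$ and the $a_k$, such that
\begin{equation}\label{upper}
 \|u(t)\|_{L^\infty}\le K_T\,\epsilon\,t^{-1/2}\qquad\text{for }1\le t\le e^{T/\delta},\quad \epsilon\le\epsilon_T.
\end{equation}
Moreover, for fixed $\tau>0$ and $\xi\in\R$, and with $t=e^{\tau/\delta}$,
\begin{equation}\label{limit}
 \lim_{\epsilon\to0}\frac{(2\pi it)^{1/2}}{\epsilon}\,e^{-it\xi^2/2}u(t,\xi t)=
 \begin{cases}
 C_k(\tau/2)E_k(\tau/2),&\xi=k\in\Z\setminus\{0\},\\[2pt]
 \widehat\phi(\xi)\,e^{-ib_0|\widehat\phi(\xi)|^2\tau},&\text{otherwise}.
 \end{cases}
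\end{equation}
\end{thm}

Off the Bragg rays this is the usual modified scattering, with $b$ replaced by its mean. On the Bragg rays the modulus of the amplitude changes at leading order.

\subsection{Proof of the main theorems}
Theorem \ref{approx} is proved in Sections \ref{sec:profile}--\ref{sec:approx}. The other ingredient is the following result, which is proved in Section \ref{sec:growth}.

\begin{prop}\label{growth}
Let $k\neq0$ and $b_k\ne0$.
\begin{enumerate}
\item[(a)] If $b_0=0$, $a_k$ is a nonzero constant and $a_{-k}=0$, then $C_k$ is unbounded.
\item[(b)] There is an absolute constant $\mu_0>0$ with the following property. If $b_0\neq0$ and $\mu=|b_k/b_0|\le\mu_0$, then there are constants $a_{\pm k}$ with $|a_{\pm k}|\le2$ and $\sup|C_k|\ge\mu^{-1/25}$.
\item[(c)] For every $K$ there are $a_{\pm k}\in C_0^\infty((0,\infty))$ with $\|a_{\pm k}'\|_{L^1}\le2$ and $\sup|C_{-k}|\ge K$.
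\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma(\phi)=\sup_{k,\tau}|C_k(\tau)|$, where $a_k=\widehat\phi(k)$. Since $|E_k|=1$, it follows from \eqref{limit} that
\[
 \liminf_{\epsilon\to0}\ \epsilon^{-1}\sup_{t\ge1}(2\pi t)^{1/2}\|u_\epsilon(t)\|_{L^\infty}\ge\Gamma(\phi).
\]
We therefore need $\Gamma(\phi)=\infty$. If $b_0=0$, then part (a) provides such a $\phi$.

Suppose now that $b_k\ne0$ for infinitely many $k$. By Lemma \ref{global} the sets $\{\Gamma>K\}$ are open in $\mathcal S$. By Baire's theorem it suffices to show that they are dense. Take $\psi\in\mathcal S$ with $\widehat\psi(0)=1$ and $\widehat\psi$ supported in $(-1,1)$. Given $\phi$, set
\[
 \phi^{(k)}=\phi+\sum_\pm\big(\lambda_ka_{\pm k}-\widehat\phi(\pm k)\big)e^{\pm ikx}\psi,\qquad\lambda_k=|b_k|^{1/50}.
\]
Here $k\to\infty$ along $b_k\neq0$. The constants $a_{\pm k}$ are those of part (b) if $b_0\ne0$, and $(a_k,a_{-k})=(1,0)$ if $b_0=0$. The coefficients decay faster than any power of $k$, so $\phi^{(k)}\to\phi$ in $\mathcal S$.

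For constant data, the system \eqref{sys} is invariant under $a\mapsto\lambda a$, $C\mapsto\lambda C(\lambda^2\tau)$. Hence $\Gamma(\phi^{(k)})\ge\lambda_k|b_k/b_0|^{-1/25}\to\infty$ if $b_0\ne0$, and $\Gamma(\phi^{(k)})=\infty$ if $b_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose $k\ne0$ with $b_k\neq0$. In \eqref{data} take $\phi=0$, take $a_{\pm k}$ from part (c), and let all other $a_j$ vanish. Then $u_0\in C_0^\infty$. For a given $x$, only the $\sigma$ in an interval of length $\delta\log2$ contribute to \eqref{data}, and these have $R\sim x\geq1$. Hence
\[
 \|u_0\|_{(m)}\le C_{k,m}\,\epsilon\sum_\pm\big(\|a_{\pm k}'\|_{L^1}+\delta\|a_{\pm k}'\|_{L^\infty}\big)\le5C_{k,m}\,\epsilon
\]
for small $\epsilon$. The constant $K$ in part (c) is arbitrary, so the theorem follows from \eqref{limit}.
\end{proof}

\section{The Profile Equation and $L^1$ Estimates}\label{sec:profile}

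In this section we rewrite \eqref{nls} in a form in which the oscillation of $b$ costs nothing. Let $U(t)=e^{it\partial_x^2/2}$ and $F(t)=\epsilon^{-1}U(-t)u(t)$. The standard $L^2$ theory \cite{T}, with persistence of regularity and weights, gives a global solution with $\langle x\rangle F\in C(\R;L^2)$. In particular $F\in C(\R;L^1)$. The formula for the kernel of $U(t)$ reads
\begin{equation}\label{rep}
 (2\pi it)^{1/2}e^{-it\xi^2/2}u(t,\xi t)=\epsilon\int e^{-i\xi y+iy^2/2t}F(t,y)\,dy.
\end{equation}
So a bound for $F$ in $L^1$ gives decay. Define
\begin{align}
 N_t(g_1,g_2,g_3)(x)&=\int_{x_1-x_2+x_3=x}e^{-i(x_1-x_2)(x_3-x_2)/t}\,g_1(x_1)\overline{g_2(x_2)}g_3(x_3),\label{N}\\
 G_k(t)g(x)&=e^{ikx}\,\big(e^{ik\,\cdot}g\big)(x+2kt).\notag
\end{align}
The measure in \eqref{N} is Lebesgue measure in any two of the variables. We write $N_t(g)=N_t(g,g,g)$ and $\widetilde g(x)=\overline{g(-x)}$.

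\begin{lem}\label{profile}
For $t>0$,
\begin{equation}\label{Feq}
 i\partial_tF=\frac\delta t\sum_{k\in\Z}b_k\,G_k(t)N_t(F).
\end{equation}
The operators $G_k(t)$ are isometries of $L^1$, and $\|N_t(g_1,g_2,g_3)\|_{L^1}\le\prod_j\|g_j\|_{L^1}$.
\end{lem}

\begin{proof}
Put $H=e^{ix^2/2t}F$. By \eqref{rep} and the convolution theorem,
\[
 U(-t)(|u|^2u)=\frac{\epsilon^3}{2\pi t}\,e^{-ix^2/2t}\,H*\widetilde H*H.
\]
This equals $\epsilon^3(2\pi t)^{-1}N_t(F)$, because $x_1^2-x_2^2+x_3^2-x^2=-2(x_1-x_2)(x_3-x_2)$ on the domain of integration. Next, the Fourier transform of $U(-t)e^{2ikx}U(t)g$ is $e^{2ikt(\xi-k)}\widehat g(\xi-2k)$, so this operator is $G_k(t)$. The bounds are immediate.
\end{proof}

The trilinear $L^1$ estimate is due to Zhou \cite{Z}; see also \cite{H}. By itself it gives \eqref{upper} only for small $T$. It also degenerates at $t=0$, so we treat short times separately.

\begin{lem}\label{short}
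For the data \eqref{data} we have $\|F(1)-F(0)\|_{L^1}=O(\epsilon^2)$.
\end{lem}

\begin{proof}
We use the modulation space $M^{1,1}$, with norm $\sum_{n\in\Z}\|\psi(D-n)g\|_{L^1}$, where $\psi(\cdot-n)$ is a smooth partition of unity. It is a Banach algebra which is closed under conjugation, $W^{2,1}\subset M^{1,1}\subset L^1$, and $U(t)$ is uniformly bounded on it for $|t|\le1$; see \cite{BO}. Multiplication by $e^{2ikx}$ is an isometry, so multiplication by $b$ is bounded. The data \eqref{data} are $O(\epsilon)$ in $W^{2,1}$. By contraction, $u=O(\epsilon)$ in $M^{1,1}$ on $[0,1]$, and the Duhamel term is $O(\epsilon^3)$.
\end{proof}

\section{Wave Packets, Function Spaces}\label{sec:packets}

In this section $\tau>0$ is fixed and $t_0=e^{\tau/\delta}$. The symbol $o(1)$ denotes a quantity which tends to zero in $L^1$ as $\delta\to0$, uniformly for $t\in[t_0,2t_0]$, when all other parameters are fixed. We define the time average
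\[
 \langle H\rangle_\tau=\int\chi_{t_0}(t)H(t)\,dt.
\]

\subsection{Interaction of packets}
\begin{defn}
A \emph{packet} is either a fixed function $\varphi\in C_0^\infty$ or one of the functions $g_{j,\sigma}$ in \eqref{packet}. Its \emph{level} is $0$ in the first case and $|\sigma|$ in the second. For $k\in\Z$ we put $m_k(\varphi)=\widehat\varphi(k)$ and $m_k(g_{j,\sigma})=\one_{j=k}$.
\end{defn}

For every packet, $\widehat g(k)\to m_k(g)$ as $\delta\to0$. Also $\widetilde g_{j,\sigma}=g_{j,-\sigma}$. We shall use the following elementary fact. If $H$ is bounded in $L^1$ and supported in $|x|\le R'$, with $R'/|R|\to0$, then
\begin{equation}\label{conv}
 \chi_R*H=\Big(\int H\Big)\chi_R+o(1).
\end{equation}

\begin{lem}\label{inter}
Let $g_1,g_2,g_3$ be packets, and let $\ell\ge\ell'$ be their two largest levels. If $\ell=0$, then $N_t(g_1,g_2,g_3)=g_1*\widetilde g_2*g_3+o(1)$. Suppose that $\ell>\ell'$ and $\ell\ne\tau$, and let $g_{j,\sigma}$ be the packet of level $\ell$. Then, up to $o(1)$,
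\[
 N_t(g_1,g_2,g_3)=\begin{cases}
 0,&\ell+\ell'>\tau,\\
 \overline{m_j(g_2)}\,m_j(g_3)\,g_{j,\sigma},&\ell+\ell'<\tau,\ \ g_1=g_{j,\sigma},\\
 m_j(g_1)\,\overline{m_j(g_2)}\,g_{j,\sigma},&\ell+\ell'<\tau,\ \ g_3=g_{j,\sigma},\\
 m_j(g_1)\,m_j(g_3)\,e^{-ix^2/t}g_{j,-\sigma},&\ell+\ell'<\tau,\ \ g_2=g_{j,\sigma}.
 \end{cases}
\]
\end{lem}

\begin{proof}
If $\ell=0$, the phase in \eqref{N} is $O(1/t)$. Otherwise put $R=e^{\ell/\delta}$ and $R'=e^{\ell'/\delta}$.

Suppose that $\ell+\ell'<\tau$. If the largest packet is $g_1$ or $g_3$, the phase is $O(RR'/t)$, which tends to zero. If it is $g_2$, the phase equals
\[
 -(x-x_3)(x-x_1)/t=-x^2/t+O(RR'/t).
\]
In each case we are left with a convolution, and the claim follows from \eqref{conv}.

Suppose that $\ell+\ell'>\tau$. Let $x_p$ be the variable of the largest packet. Let $x_q$ be the variable of another packet of level $\ell'$, and let $j'$ be its frequency, with $j'=0$ if $\ell'=0$. Fix $x$ and the third variable, and integrate in $x_q$. The total phase, including the factors $e^{ijx_p}$ and $e^{ij'x_q}$, has the derivative
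\[
 \pm\big(j'-j+(x_q-x_p)/t\big),
\]
which is affine in $x_q$. On the support we have $|x_q-x_p|\sim R$. Since $j'-j$ is an integer and $R/t$ tends to $0$ or to $\infty$, the derivative has modulus $\gtrsim R/t$. The amplitude has total variation $O(1/RR')$ in $x_q$. One integration by parts gives $|N_t|\lesssim t/(R^2R')$. As $N_t$ is supported in $|x|\lesssim R$, its $L^1$ norm is $O(t/RR')$, which tends to zero.
\end{proof}

\begin{lem}\label{aver}
Put $\sigma_k(\tau)=-\sgn(k)\big(\tau+\delta\log(2|k|)\big)$ for $k\ne0$.
\begin{enumerate}
\item[(a)] If $k\ne0$ and $g$ is a packet of level less than $\tau$, then
\[
 \langle G_k(t)g\rangle_\tau=m_{-k}(g)\,g_{k,\sigma_k(\tau)}+o(1).
\]
\item[(b)] If $k\in\Z$ and $\tau/2<|\sigma|<\tau$, then $\big\langle G_k(t)\big(e^{-ix^2/t}g_{j,\sigma}\big)\big\rangle_\tau=o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\langle G_k(t)g\rangle_\tau=e^{ikx}\big(\chi_{-2kt_0}*(e^{ik\,\cdot}g)\big)$, so (a) follows from \eqref{conv}.

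For (b), let $R$ be as in \eqref{packet}, so that $t_0^{1/2}\ll|R|\ll t_0$. If $k=0$, an integration by parts in $t$ gives $\langle e^{-ix^2/t}\rangle_\tau=O(t_0/R^2)$ for $|x|\sim|R|$. If $k\neq0$, fix $x$ and use $y=x+2kt$ as the variable of integration. The modulus of the average is
\[
 \frac1{2|k|}\Big|\int e^{i\Psi}\chi_{t_0}(t)\chi_R(y)\,dy\Big|,\qquad \Psi=(k+j)y-\frac{y^2}t,\qquad t=\frac{y-x}{2k}.
\]
Here $\Psi'=k+j-2y/t+y^2/(2kt^2)$. On the support, $|\Psi'|\gtrsim|R|/t_0$ and $|\Psi''|\lesssim1/t_0$. One integration by parts bounds the integral by $O(R^{-2})$. It vanishes unless $|x|\lesssim t_0$, so the $L^1$ norm is again $O(t_0/R^2)$.
\end{proof}

\subsection{Function spaces}
Let $\mathcal W$ be the Banach space of families $\bF=(\varphi,(h_k)_{k\ne0})$ of functions in $L^1(\R)$, with the norm $\|\varphi\|_{L^1}+\sum_k\|h_k\|_{L^1}$. The map
\[
 J\bF=\varphi+\sum_{k\ne0}\int_\R h_k(\sigma)\,g_{k,\sigma}\,d\sigma
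\]
sends $\mathcal W$ to $L^1$ with norm one, for every $\delta$. For $\sigma\ge0$ put
\begin{equation}\label{A}
 A_k(\sigma)=\widehat\varphi(k)+\int_{-\sigma}^\sigma h_k.
\end{equation}
We define $\bN_\tau(\bF)=(\varphi*\widetilde\varphi*\varphi,(n_k))$, where
\begin{equation}\label{n}
 n_k(\sigma)=\begin{cases}
 2|A_k(|\sigma|)|^2h_k(\sigma)+A_k(|\sigma|)^2\,\overline{h_k(-\sigma)},&|\sigma|<\tau/2,\\
 2|A_k(\tau-|\sigma|)|^2h_k(\sigma),&\tau/2<|\sigma|<\tau,\\
 0,&|\sigma|>\tau.
 \end{cases}
\end{equation}
Finally, let
\[
 \mathcal M_k(\tau,\bF)=|\widehat\varphi(k)|^2\widehat\varphi(k)+\int_\R n_k.
\]
Since $|A_k|\le\|\bF\|$, the maps $\bN_\tau$ and $\mathcal M_k(\tau,\cdot)$ are Lipschitz on bounded sets, uniformly in $\tau$ and $k$.

\begin{prop}\label{averN}
For fixed $\bF\in\mathcal W$ and $k\ne0$,
\begin{align*}
 \langle N_t(J\bF)\rangle_\tau&=J\bN_\tau(\bF)+o(1),\\
 \langle G_k(t)N_t(J\bF)\rangle_\tau&=\mathcal M_{-k}(\tau,\bF)\,g_{k,\sigma_k(\tau)}+o(1).
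\end{align*}
\end{prop}

\begin{proof}
All the expressions are Lipschitz on bounded sets of $\mathcal W$, uniformly in $\delta$. We may therefore assume that $\varphi\in C_0^\infty$. Then $J\bF$ is an integral of packets against a finite measure which does not depend on $\delta$. Expand $N_t$ trilinearly. For almost every triple the positive levels are distinct and $\tau\notin\{\ell,2\ell,\ell+\ell'\}$. By dominated convergence we may apply Lemmas \ref{inter} and \ref{aver} under the integral.

The triple $(\varphi,\varphi,\varphi)$ contributes $\varphi*\widetilde\varphi*\varphi$. Now fix the largest packet $g_{j,\sigma}$. It contributes only if $|\sigma|<\tau$, and then the other two packets range independently over all levels less than $\min(|\sigma|,\tau-|\sigma|)$. The integral of $m_j$ over this range is $A_j(\min(|\sigma|,\tau-|\sigma|))$. The terms in which the largest packet is $g_1$ or $g_3$ thus give $2|A_j|^2h_j$ in \eqref{n}.

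Consider the terms in which the largest packet is $g_2$. If $|\sigma|<\tau/2$, the factor $e^{-ix^2/t}$ tends to one, and we obtain the second term in the first line of \eqref{n}. If $|\sigma|>\tau/2$, the average is $o(1)$ by Lemma \ref{aver}(b), with or without $G_k$.

This proves the first identity. The second follows by applying Lemma \ref{aver}(a) to the surviving packets, all of which have level less than $\tau$.
\end{proof}

\section{Decay Estimates and Asymptotics}\label{sec:approx}

\subsection{Construction of the approximate solution}
Differentiating \eqref{sys} gives the equivalent system
\begin{equation}\label{dsys}
 C_k'=a_k'-ib_kM_{-k},\qquad C_k(0)=a_k(0),
\end{equation}
where
\begin{equation}\label{M}
 M_k(\tau)=\big(|C_k|^2C_kE_k\big)(\tau/2)+2B\big(|C_k|^2E_k,\,C_k'\big)(\tau).
\end{equation}

\begin{lem}\label{global}
For $a_{\pm k}\in C^1([0,\infty))$, the system \eqref{sys} has a unique $C^1$ solution on $[0,T]$ for every $T$. It depends continuously on $a_{\pm k}\in C^1([0,T])$. The functions $C_{\pm k}$ and $M_{\pm k}$ are bounded on $[0,T]$ in terms of $T$, $\sup_j|b_j|$ and $\|a_{\pm k}\|_{C^1}$.
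\end{lem}

\begin{proof}
On a short interval, \eqref{dsys} is a contraction for the continuous unknowns $C_{\pm k}'$. Suppose that the solution is known on $[0,\tau_1]$. For $\tau\le2\tau_1$, the first term in \eqref{M} and the first argument of $B$ are then known. So on $[\tau_1,2\tau_1]$ the system is a linear Volterra equation for $C_{\pm k}'$ with a bounded kernel. It has a unique solution, and Gronwall's inequality gives the bounds and the continuous dependence. We reach $T$ in finitely many steps.
\end{proof}

\begin{lem}\label{lift}
Let $\phi$ and $a_k$ be as in \eqref{data}, and let $\bF^0=(\phi,(a_k'\one_{\sigma>0}))$. There is $\bF=(\varphi,(h_k))\in C([0,\infty);\mathcal W)$ such that
\begin{equation}\label{Weq}
 \bF(\tau)=\bF^0-ib_0\int_0^\tau\bN_{s}(\bF(s))\,ds
 -i\Big(0,\big(b_kM_{-k}(|\sigma|)\one_{\{|\sigma|<\tau,\ k\sigma<0\}}\big)_k\Big)
\end{equation}
and $\mathcal M_k(\tau,\bF(\tau))=M_k(\tau)$. Moreover $\widehat\varphi(\tau)=\widehat\phi\,e^{-ib_0|\widehat\phi|^2\tau}$. The quantity \eqref{A} associated with $\bF(\tau)$ is
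\begin{equation}\label{Aexp}
 A_k(\tau,\sigma)=C_k(\sigma)E_k(\sigma)\,e^{-ib_0|C_k(\sigma)|^2(\tau-2\sigma)},\qquad0\le\sigma\le\tau/2.
\end{equation}
\end{lem}

\begin{proof}
The stated formula for $\varphi$ solves the first component of \eqref{Weq}. Let us take \eqref{Aexp} as the definition of $A_k$ and insert it in \eqref{n}. The remaining components of \eqref{Weq} then become real-linear ordinary differential equations in $\tau$ for the pairs $h_k(\tau,\pm\sigma)$, with one jump at $\tau=|\sigma|$. We define $h_k$ by solving them. By Lemma \ref{global}, for $\sigma>0$ and $\tau\le T$,
\[
 |h_k(\tau,\pm\sigma)|\lesssim_T|a_k'(\sigma)|+|b_k|\one_{\sigma\le T}.
\]
Hence $\bF\in C([0,\infty);\mathcal W)$ by dominated convergence. It remains to check that \eqref{A} agrees with \eqref{Aexp}, and to compute $\mathcal M_k$.

For $\sigma>0$ put $H(\tau,\sigma)=h_k(\tau,\sigma)+h_k(\tau,-\sigma)$. Just after the jump, $H=C_k'(\sigma)$ by \eqref{dsys}. For $\sigma<\tau<2\sigma$ we have $i\partial_\tau H=2b_0|C_k(\tau-\sigma)|^2H$, and so
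\begin{equation}\label{H}
 H(\tau,\sigma)=C_k'(\sigma)E_k(\tau-\sigma),\qquad\sigma<\tau\le2\sigma.
\end{equation}
For $\tau>2\sigma$ we have
\[
 i\partial_\tau H=b_0\big(2|A_k|^2H+A_k^2\overline H\big).
\]
Since $i\partial_\tau A_k=b_0|A_k|^2A_k$, the function $\partial_\sigma A_k$ solves the same equation. At $\tau=2\sigma$ it equals $C_k'(\sigma)E_k(\sigma)$, which is also the value of $H$. Thus $H=\partial_\sigma A_k$ for $\sigma\le\tau/2$. As $A_k(\tau,0)=\widehat\varphi(\tau,k)$, the two definitions of $A_k$ agree.

Finally, for $0<\sigma<\tau/2$ we have $n_k(\sigma)+n_k(-\sigma)=\partial_\sigma(|A_k|^2A_k)$. Together with \eqref{H} this gives
\[
 \mathcal M_k=\big(|A_k|^2A_k\big)(\tau,\tau/2)+2\int_{\tau/2}^\tau\big(|C_k|^2E_k\big)(\tau-\sigma)\,C_k'(\sigma)\,d\sigma=M_k(\tau).\qedhere
\]
\end{proof}

\subsection{Estimates for the error}
We put $F^a(t)=J\bF(\delta\log t)$. Then $F^a(1)=u_0/\epsilon=F(0)$.

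\begin{prop}\label{error}
For every $T$ we have $\sup_{1\le t\le e^{T/\delta}}\|F(t)-F^a(t)\|_{L^1}\to0$ as $\epsilon\to0$.
\end{prop}

\begin{proof}
Let $K$ bound $\|\bF\|$ on $[0,T+1]$, and put $H_k(t)=G_k(t)N_t(F^a(t))$. By Fubini's theorem, for $\tau\le T$,
\[
 \int_0^\tau\langle H_k\rangle_s\,ds=\int\chi(r)\int_r^{re^{\tau/\delta}}H_k(t)\,\frac{\delta\,dt}t\,dr
 =\int_1^{e^{\tau/\delta}}H_k(t)\,\frac{\delta\,dt}t+O(\delta K^3).
\]
By the continuity of $\bF$, we may replace $\bF(\delta\log t)$ by $\bF(s)$ in $\langle H_k\rangle_s$, with an error $o(1)$. We now apply Proposition \ref{averN} for each $s$, and use dominated convergence in $s$ and $k$. We obtain, uniformly for $\tau\le T$,
\[
 \sum_kb_k\int_1^{e^{\tau/\delta}}\!H_k\,\frac{\delta\,dt}t
 =b_0J\int_0^\tau\bN_s(\bF(s))\,ds+\sum_{k\ne0}b_k\int_0^\tau M_{-k}(s)\,g_{k,\sigma_k(s)}\,ds+o(1).
\]
For each $k$, the shift $\delta\log(2|k|)$ in $\sigma_k(s)$ can be removed with an error $o(1)$, because $M_{-k}$ is continuous. Comparing with \eqref{Weq}, we conclude that
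\[
 F^a(t)=F^a(1)-i\int_1^t\sum_kb_k\,G_k(t')N_{t'}(F^a(t'))\,\frac{\delta\,dt'}{t'}+o(1),
\]
uniformly for $1\le t\le e^{T/\delta}$.

Subtract this from the integral form of \eqref{Feq}, and use Lemmas \ref{profile} and \ref{short}. As long as $\|F\|_{L^1}\le K+1$, we have
\[
 \|F(t)-F^a(t)\|_{L^1}\le o(1)+3(K+1)^2\sum_k|b_k|\int_1^t\|F-F^a\|_{L^1}\frac{\delta\,dt'}{t'}.
\]
The measure $\delta\,dt'/t'$ has total mass at most $T$. Gronwall's inequality and a continuity argument finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
The bound \eqref{upper} follows from \eqref{rep} and Proposition \ref{error}. For \eqref{limit} we may replace $F$ by $J\bF(\tau)$ in \eqref{rep}. The function $\varphi(\tau)$ contributes $\widehat\varphi(\tau,\xi)$ in the limit. If $|\sigma|<\tau/2$, the packet $g_{k,\sigma}$ contributes $\widehat\chi(R(\xi-k))+O(R^2/t)$, which tends to $\one_{\xi=k}$. If $|\sigma|>\tau/2$, it contributes $O(t^{1/2}/|R|)$ by van der Corput's lemma, and this tends to zero. By dominated convergence, the limit is $A_k(\tau,\tau/2)$ if $\xi=k\in\Z\setminus\{0\}$, and $\widehat\varphi(\tau,\xi)$ otherwise. Lemma \ref{lift} now gives \eqref{limit}.
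\end{proof}

\section{Growth in the Resonant System}\label{sec:growth}

We now prove Proposition \ref{growth}. Each of its three parts uses a different mechanism.

\subsection{The case when $b$ has mean zero}
Here $E_{\pm k}=1$. Let $a_k=a\ne0$, $a_{-k}=0$ and $\kappa=2|b_k||a|^2$. The substitution
\[
 C_k(\tau)=a\,p(\kappa\tau),\qquad C_{-k}(\tau)=-i\,\frac{\overline{b_k}}{|b_k|}\,a\,q(\kappa\tau),
\]
with $p$ and $q$ real, reduces \eqref{sys} to
\begin{equation}\label{pq}
 p=1-B(q^2,q),\qquad q=B(p^2,p).
\end{equation}
We extend $B$ to entire functions by $B(f,g)(z)=z\int_0^{1/2}f(\theta z)g((1-\theta)z)\,d\theta$.

\begin{lem}\label{entire}
The system \eqref{pq} has an entire solution with real coefficients. It satisfies $p(iz)=p(z)$ and $|p(z)|\le2\exp(A|z|^{7/4})$ for some $A$, and $p$ is not constant.
\end{lem}

\begin{proof}
The function $2\theta^{7/4}+(1-\theta)^{7/4}-1$ is convex and vanishes at $\theta=0$. It is negative at $\theta=1/2$, since $2^{7/4}>3$. It is therefore at most $-c\theta$ on $[0,1/2]$, for some $c>0$. If $w(s)=2\exp(As^{7/4})$ and $A$ is large, it follows that
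\[
 1+B(w^2,w)(s)\le1+8e^{As^{7/4}}\min\Big(\frac s2,\frac1{cAs^{3/4}}\Big)\le w(s),\qquad s>0.
\]
So the Picard iterates for \eqref{pq}, starting from $(0,0)$, are real polynomials bounded by $w(|z|)$. The operator $B$ maps $(z^m,z^n)$ to a positive multiple of $z^{m+n+1}$. Hence each Taylor coefficient is eventually constant along the iteration, and the iterates converge locally uniformly to a solution.

By induction, $p$ contains only the powers $z^{4n}$, and $q$ only the powers $z^{4n+1}$. Finally $q=z/2+\cdots$, so the coefficient of $z^4$ in $p$ is not zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}(a)]
Suppose that $p$ is bounded on $[0,\infty)$. Then it is bounded on both coordinate axes. Its order is less than $2$, so the Phragm\'en--Lindel\"of principle shows that it is bounded in each quadrant. By Liouville's theorem it is constant, which contradicts Lemma \ref{entire}.
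\end{proof}

\subsection{The case when $b_k$ is small compared with the mean}
We write $C_\pm$ for $C_{\pm k}$. Since $E_k'=-2ib_0|C_k|^2E_k$, the integral term in \eqref{sys} equals $(b_k/b_0)B(E_{-k}',C_{-k})$. We rescale $\tau$ by $2|b_0|$, conjugate if $b_0<0$, and multiply $C_+$ by a constant phase. With $\eta=\mu^{1/2}$, the system becomes
\[
 C_\mp=a_\mp+\eta^2B(E_\pm',C_\pm),\qquad E_\pm(\tau)=\exp\Big(-i\int_0^\tau|C_\pm|^2\Big).
\]
We choose
\[
 c_+=\sqrt3,\qquad c_-=\sqrt2,\qquad a_\pm=c_\pm+\eta^2c_\mp.
\]
Then $D_\pm=C_\pm-c_\pm$ satisfies
\begin{equation}\label{D}
 D_\mp(\tau)=\eta^2c_\pm E_\pm(\tau/2)+\eta^2B(E_\pm',D_\pm)(\tau).
\end{equation}
Let
\[
 e_\lambda(\tau)=e^{-i\lambda\tau},\qquad\omega_\pm=c_\pm^2,\qquad\nu_\pm=\omega_\mp/2.
\]
To first approximation $E_\pm=e_{\omega_\pm}$ and $D_\pm=\eta^2c_\mp e_{\nu_\pm}$. The latter term gives $E_\pm$ sidebands at the frequencies $\omega_\pm+\nu_\pm$ and $\omega_\pm-\nu_\pm$. We have chosen $c_\pm$ so that $\omega_+-\nu_+=\omega_-=2$. This coincidence will produce exponential growth at the rate
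\[
 \gamma_0=(4\sqrt6)^{1/2}\eta^3.
\]

Put $\gamma=\frac{32}{31}\gamma_0$, and define $T$ by $e^{\gamma T}=\eta^{-3.2}$. Then $e^{\gamma_0T}=\eta^{-3.1}$ and $T\lesssim\eta^{-3}|\log\eta|$. We work on an interval $[0,T']$ with $T'\le T$.

\begin{defn}
We write $g\in O_j$ if $|g(\tau)|\le K|\log\eta|^K\eta^je^{\gamma\tau}$ on $[0,T']$, with $K$ independent of $\eta$ and $T'$. We write $g\in S_j$ if $g$ is Lipschitz, $g\in O_j$ and $g'\in O_{j+3}$. For a function which is evaluated at $\tau/2$, or used as the first argument of $B$, these bounds are required only on $[0,T'/2]$.
\end{defn}

We also put $Ig(\tau)=\int_{\tau/2}^\tau g$, so that $B(e_\omega,g)=e_\omega I(e_{-\omega}g)$.

\begin{lem}\label{calc}
For fixed real $\omega$ and $\lambda$ we have
\begin{equation}\label{rules}
 B(O_j,O_l)\subset O_{j+l-3},\qquad B(S_je_\omega,O_l)\subset S_{j+l-3}e_\omega,\qquad B(O_j,S_le_\lambda)\subset S_{j+l-3}e_\lambda.
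\end{equation}
If $\omega\ne\lambda$, $f\in S_j$ and $g\in S_l$, then
\begin{equation}\label{nonres}
 B(fe_\omega,ge_\lambda)\in\frac i{\omega-\lambda}(fg)(\tau/2)\,e_{(\omega+\lambda)/2}+S_{j+l}e_\omega+S_{j+l}e_\lambda\subset O_{j+l}.
\end{equation}
In particular $IO_j\subset O_{j-3}$, and $I(S_je_\lambda)\subset O_j$ for $\lambda\ne0$.
\end{lem}

\begin{proof}
The first inclusion follows from $e^{\gamma r}e^{\gamma(\tau-r)}=e^{\gamma\tau}$ and the bound on $T$. For the second, write
\[
 B(fe_\omega,g)=e_\omega\int_{\tau/2}^\tau f(\tau-r)\,(e_{-\omega}g)(r)\,dr.
\]
The derivative of the integral consists of two boundary terms and an integral containing $f'$. All three lie in $O_{j+l}$. The third inclusion is proved in the same way, from $B(f,ge_\lambda)=e_\lambda B(fe_{-\lambda},g)$.

Finally, an integration by parts shows that $-i(\omega-\lambda)B(fe_\omega,ge_\lambda)$ equals
\[
 (fg)(\tau/2)\,e_{(\omega+\lambda)/2}-f(0)\,ge_\lambda-B(f'e_\omega,ge_\lambda)+B(fe_\omega,g'e_\lambda).
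\]
Now \eqref{nonres} follows from \eqref{rules}.
\end{proof}

Let $\Lambda_+=\{1,\frac32,2\}$ and $\Lambda_-=\{1,\frac32,3\}$. Note that $\omega_\pm\notin\Lambda_\pm$. Our bootstrap assumption is that on $[0,T']$
\begin{equation}\label{boot}
\begin{gathered}
 D_\pm=\eta^2c_\mp e_{\nu_\pm}+\Sigma_\pm+Z_\pm,\qquad\Sigma_\pm=\sum_{\lambda\in\Lambda_\pm}V_{\pm,\lambda}e_\lambda,\\
 |V_{\pm,\lambda}|+\eta^{-3}|V_{\pm,\lambda}'|\le\eta^{2.8}e^{\gamma\tau},\qquad|Z_\pm|\le\eta^{3.9}e^{\gamma\tau},
\end{gathered}
\end{equation}
with Lipschitz functions $V_{\pm,\lambda}$. When a computation is the same for both signs we omit the index $\pm$, and we write $c^*$ for $c_\mp$. Thus $cc^*=\sqrt6$.

\begin{lem}\label{kernel}
Assume \eqref{boot}, and let $Q=\sqrt6\,\nu^{-1}(e_{\omega+\nu}-e_{\omega-\nu})$. On $[0,T'/2]$ there is a function $P$ with $P-1\in S_{0.9}$ such that
\[
 E\in Pe_\omega+\eta^2Q+O_{2.8},\qquad E'\in-i\omega Pe_\omega+\eta^2Q'+O_{2.8}.
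\]
\end{lem}

\begin{proof}
On $[0,T'/2]$ we have $e^{\gamma\tau}\le\eta^{-1.6}$, and hence $O_2\cdot O_2$ terms of the form $\eta^2e_\nu+O_{2.8}$ have squares in $O_4$. In particular $|D|^2\in O_4$. Put
\[
 \psi=2c\operatorname{Re}\Big(\frac{i\eta^2c^*}\nu e_\nu+\sum_{\lambda\in\Lambda}\frac i\lambda V_\lambda e_\lambda\Big),\qquad
 \theta=\int_0^\tau|C|^2-\omega\tau-\psi.
\]
For the same reason $\psi^2\in O_4$. Since $|C|^2=\omega+2c\operatorname{Re}D+|D|^2$, we have $\theta'\in O_{3.9}$. Also $\theta(0)=O(\eta^2)$. Thus $P=e^{-i\theta}$ satisfies $|P|=1$ and $P-1\in S_{0.9}$.

Now $E=Pe_\omega e^{-i\psi}$, and
\[
 e^{-i\psi}\in1+\eta^2\sqrt6\,\nu^{-1}(e_\nu-e_{-\nu})+O_{2.8}.
\]
This gives the first formula. The second follows from the first, since $E'=-i|C|^2E$, $|E|=1$ and $|C|^2\in\omega+\eta^2\sqrt6\,(e_\nu+e_{-\nu})+O_{2.8}$.
\end{proof}

The growth will be read off from the two quantities
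\[
 X=I(e_{-2}D_+),\qquad Y=I(e_{-2}D_-).
\]

\begin{prop}[Bootstrap estimate]\label{improve}
Assume \eqref{boot}. Then $D_\pm$ has a decomposition of the same form with $V_{\pm,\lambda}\in S_{2.9}$ and $Z_\pm\in O_4$. Moreover, with $\alpha=2i\sqrt6$ and $\beta=9/\sqrt2$,
\begin{equation}\label{X}
 X\in\frac\beta\alpha(\Phi-1)+O_{0.6},\qquad\text{where}\quad\tfrac14\cosh(\gamma_0\tau)\le\Phi(\tau)\le\cosh(\gamma_0\tau).
\end{equation}
\end{prop}

\begin{proof}
We insert \eqref{boot} and Lemma \ref{kernel} into the right hand side of \eqref{D}. By Lemma \ref{calc}, the resulting terms satisfy
\begin{align*}
 \eta^2cE(\tau/2)&\in\eta^2ce_{\omega/2}+S_{2.9}e_{\omega/2}+\eta^4cQ(\tau/2)+O_{4.8},\\
 \eta^2B(-i\omega Pe_\omega,\eta^2c^*e_\nu)&\in\frac{\omega c^*}{\omega-\nu}\,\eta^4e_{(\omega+\nu)/2}+S_4e_\omega+S_4e_\nu+O_{4.9},\\
 \eta^2B(-i\omega Pe_\omega,\Sigma)&\in O_{4.8},\\
 \eta^2B(-i\omega Pe_\omega,Z)&=We_\omega,\qquad W\in S_{2.9},\\
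 \eta^2B(\eta^2Q'+O_{2.8},\eta^2c^*e_\nu)&\subset S_3e_\nu,\\
 \eta^2B(O_{2.8},\Sigma+Z)+\eta^4B(Q',Z)&\subset O_{4.6}.
\end{align*}
In the third line we used $\omega\notin\Lambda$.

The only remaining term is $\eta^4B(Q',\Sigma)$. The frequencies of $Q_-$ are $\frac12$ and $\frac72$, which do not lie in $\Lambda_-$. So for the sign $-$ this term is in $O_{6.8}$. For the sign $+$ we have $Q_+'=\alpha e_2-2\alpha e_4$, and therefore
\[
 \eta^4B(Q_+',\Sigma_+)\in\alpha\eta^4\,(IV_{+,2})\,e_2+O_{6.8}.
\]
For the sign $+$, the first two lines above contribute $3\sqrt2\,\eta^4e_2$ and $\frac32\sqrt2\,\eta^4e_2$, with sum $\beta\eta^4e_2$. Adding all the terms, we obtain
\begin{align}
 D_+&\in\eta^2c_-e_1+S_{2.9}e_1+S_3e_{3/2}+W_-e_2+O_4,\label{Dp}\\
 D_-&\in\eta^2c_+e_{3/2}+\sum_{\lambda\in\Lambda_-}S_{2.9}e_\lambda+\eta^4\big(\beta+\alpha IV_{+,2}\big)e_2+O_{4.6}.\label{Dm}
\end{align}

Next we apply $I(e_{-2}\,\cdot)$ to these formulas. From \eqref{boot} we get
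\begin{equation}\label{XY}
 X\in IV_{+,2}+O_{0.9},\qquad Y\in I(e_{-2}Z_-)+O_2.
\end{equation}
Since $P_--1\in O_{0.9}$, the definition of $W_-$ gives
\[
 W_-\in-2i\eta^2I(e_{-2}Z_-)+O_{3.8}=-2i\eta^2Y+O_{3.8}.
\]
From \eqref{Dp}, \eqref{Dm} and \eqref{XY} we then get
\[
 X\in IW_-+O_1\subset-2i\eta^2IY+O_{0.8},\qquad Y\in\eta^4I(\beta+\alpha X)+O_{1.6}.
\]
As $-2i\alpha\eta^6=\gamma_0^2$, it follows that
\[
 (1-\gamma_0^2I^2)\big(X+\beta/\alpha\big)\in\beta/\alpha+O_{0.6}.
\]
In the norm $\sup e^{-\gamma\tau}|g|$, the operator $\gamma_0I$ has norm at most $31/32$. We may therefore invert by a Neumann series. This gives \eqref{X}, with
\[
 \Phi=\sum_{n\ge0}(\gamma_0I)^{2n}1=\sum_{n\ge0}\frac{(\gamma_0\tau)^{2n}}{(2n)!}\prod_{j=1}^{2n}(1-2^{-j}).
\]
The bounds on $\Phi$ hold because $\prod_{j\ge1}(1-2^{-j})>1/4$.

In particular $X\in O_0$. By \eqref{XY}, the term with $e_2$ in \eqref{Dm} is then in $O_4$. So \eqref{Dp} and \eqref{Dm} are the required decompositions.
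\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}(b)]
The assumption \eqref{boot} holds at $\tau=0$ with $V=Z=0$. If it holds on $[0,T']$ and $\eta$ is small, then by Proposition \ref{improve} it holds there with an additional factor $\frac12$ in both bounds. Extend the improved functions $V_{\pm,\lambda}$ as constants beyond $T'$. Since $D_\pm$ is uniformly continuous on $[0,T]$, we see that \eqref{boot} holds on a further interval whose length is independent of $T'$. Hence it holds on $[0,T]$.

Now \eqref{X} gives
\[
 |X(T)|\ge\frac{|\beta|}{8|\alpha|}\,\eta^{-3.1}-K|\log\eta|^K\eta^{-2.6}.
\]
On the other hand $|X(T)|\le\frac T2\sup|D_+|$. Therefore $\sup|D_+|\gtrsim\eta^{-0.1}/|\log\eta|$. For small $\eta$ it follows that $\sup|C_+|\ge\eta^{-0.08}=\mu^{-1/25}$.
\end{proof}

\subsection{The case of an arbitrary nonconstant coefficient}
When $a_{\pm k}$ may depend on $\tau$, two successive reflections are enough to produce a large amplitude.

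\begin{proof}[Proof of Proposition \ref{growth}(c)]
Let $L>0$, and let $\psi\in C_0^\infty((2L,3L))$ satisfy $0\le\psi\le1$ and $\|\psi'\|_{L^1}=2$. Take $a_k=\psi/\sqrt2$ and $a_{-k}=\psi$. By uniqueness, $C_{\pm k}=0$ on $[0,2L]$. So the integral in \eqref{sys} vanishes for $\tau\le4L$, and $C_{\pm k}=a_{\pm k}$ on $[0,4L]$. For $0\le s\le L$, the system then gives
\begin{align*}
 C_k(4L+s)&=-2ib_k\int_{2L}^{2L+s/2}(\psi^2E_{-k})(r)\,\psi(4L+s-r)\,dr,\\
 C_{-k}(7L)&=-i\,\overline{b_k}\int_{2L}^{3L}(\psi^2E_k)(r)\,C_k(7L-r)\,dr.
\end{align*}
Let $\psi$ tend to $\one_{(2L,3L)}$ pointwise. For $0\le r\le L$ we have $E_{-k}(2L+r)\to e^{-2ib_0r}$ and $E_k(2L+r)\to e^{-ib_0r}$. By dominated convergence,
\[
 C_k(4L+s)\to-ib_k\int_0^se^{-ib_0r}\,dr,\qquad C_{-k}(7L)\to-|b_k|^2\int_0^Ls\,e^{-ib_0s}\,ds.
\]
For every real $b_0$, the modulus of the last integral tends to infinity with $L$. We choose first $L$ and then $\psi$.
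\end{proof}

\end{document}
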